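# Failure of Schauder estimates for parabolic $p$-Laplace systems with coefficients measurable in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic $p$-Laplace system associated with a uniformly elliptic metric $G=G(t)$. For scalar solutions, measurability of $G$ is known to suffice for Hölder continuity of the gradient. We show that this fails already for two components, in high dimension, for every $p>1$ that is not an even integer. For every $p\ge64$ we also construct, in dimension eight, a bounded solution whose gradient is not locally in $L^q$ for some finite $q$.

## 1. Introduction

This paper concerns maps $u:Q\to\mathbb R^m$, where $Q=B_1\times(-1,1)\subset\mathbb R^{N+1}$, that solve

$$\partial_tu-\operatorname{div}\mathcal A_{G(t)}(Du)=f. \tag{1.1}$$

Here $p>1$ and, for $\xi\in\mathbb R^{m\times N}$,

$$\mathcal A_G(\xi):=|\xi|_G^{p-2}\,\xi G,\qquad |\xi|_G^2:=\operatorname{tr}(\xi G\xi^T).$$

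The symmetric matrix $G$ is independent of $x$, measurable in $t$, and satisfies

$$\Lambda^{-1}I\le G(t)\le\Lambda I\quad\text{for some }\Lambda\ge1. \tag{1.2}$$

If $m=1$ and $f$ is bounded, then bounded weak solutions have a locally Hölder continuous gradient. This is a special case of Antonini's Schauder theorem [2, Theorem 1.1]. For systems the conclusion is known when $G$ is a multiple of the identity, or is Hölder continuous in time (see Section 1.1). At each time, the operator in (1.1) is the $p$-Laplacian in suitable linear coordinates, so one might expect a theorem containing all these cases. Our main result is that there is none.

**Theorem 1.1.** *Let $p>1$ not be an even integer, let $m=2$, and let $N\ge N_0(p)$. There exist a matrix $G$ satisfying (1.2) and smooth for $t\ne0$, a Lipschitz function $f$, and a bounded weak solution $u$ of (1.1) such that*

$$Du\notin L^\infty\big(-\rho,\rho;C^\beta(B_\rho)\big)\qquad\text{for all }\rho,\beta\in(0,1).$$

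*If $p<2$, one can take $f=0$.*

For large $p$, gradient bounds and Calderón–Zygmund estimates fail as well.

**Theorem 1.2.** *Let $p\ge64$, $N=8$ and $m=5$. There exist $q<\infty$, a matrix $G$ satisfying (1.2) and smooth for $t\neq0$, a Hölder continuous $f$, and a bounded weak solution $u$ of (1.1) such that $Du\notin L^q$ in every neighborhood of $(0,0)$.*

The corresponding a priori estimates fail without any source term.

**Theorem 1.3.** *Let $p,N,m$ be as in Theorem 1.1 or in Theorem 1.2. There exist smooth matrices $G_n$ satisfying (1.2) with a common $\Lambda$, and weak solutions $u_n$ of (1.1) with $G=G_n$ and $f=0$, such that*

$$\sup_n\big(\|u_n\|_{L^\infty(Q)}+\|Du_n\|_{L^p(Q)}\big)<\infty .$$

*For all $\rho,\beta\in(0,1)$, the sequence $Du_n$ is unbounded in $L^\infty(-\rho,\rho;C^\beta(B_\rho))$ in the first case, and in $L^q(B_\rho\times(-\rho,\rho))$ in the second.*

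For $p=2$ the system decouples and regularity holds. Thus the only exponents left undecided are $p=4,6,\dots,62$. We do not estimate $N_0$ or $\Lambda$. For $p>2$ and $f=0$ we disprove the estimates, but do not construct a single singular solution.

### 1.1. Related literature

Linear Schauder estimates that require no continuity in time go back to Brandt [4]. They also hold for systems; see Dong and Zhang [6].

The gradient regularity of the $p$-Laplace system is due to Uhlenbeck [19] in the elliptic case, and to DiBenedetto and Friedman [5] in the parabolic case. Misawa [11] treated metrics $G(x,t)$ that are Hölder continuous in both variables, for $p>2N/(N+2)$. Acerbi and Mingione [1] developed the $L^q$ theory under a VMO assumption on the coefficients.

For nonlinear systems, mere measurability in time has been allowed in scalar coefficients. See Kuusi and Mingione [7, 8] in the supercritical range, and Bögelein, Duzaar, Gianazza, Liao and Scheven [3] for bounded solutions and all $p>1$. Oh [15] recently proved gradient bounds for double phase systems whose modulating coefficient is a measurable function of time. In these results the nonlinearity depends on one fixed norm of $Du$. For equations, [2] allows this norm to vary measurably in time, under general Orlicz growth.

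Singular solutions are known for systems without Uhlenbeck structure [13, 14, 17, 18], and we borrow several ideas from that literature. Equivariant homogeneous maps were used by Nečas [14] and by Šverák and Yan [18]. Hopf cones were used by Lawson and Osserman [9]. We follow [12, 13, 18] in prescribing a solution first and then defining the nonlinearity along its gradient image. The $O(k)\times O(k)$ symmetry of Section 4 appears in [12]. The additional difficulty here is that the nonlinearity is fixed, and only $G(t)$ can be chosen.

### 1.2. Main novelties and strategy of the proof

When $m=1$, each derivative of $u$ obeys a maximum principle. For systems one works instead with $|Du|_G^2$, whose evolution involves $\partial_tG$. We exploit this by letting $G$ oscillate rapidly, with distribution $\nu$. As in classical Krylov–Bogolyubov averaging, solutions then follow the flow of

$$\mathcal A_\nu(\xi):=\int\mathcal A_G(\xi)\,d\nu(G).$$

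The main task is to find singular stationary solutions for such averages. For $p\ge64$ an explicit one comes from the Hopf map.

For general $p$ we use maps $V(y,z,\zeta)=v(|y|,|z|)+\zeta$, with $y,z\in\mathbb R^k$ and $\zeta\in\mathbb R^2$. The linear term allows the metric to *translate* the argument of the integrand. Combining translates, we obtain a large family of perturbations of the Dirichlet integrand, of size $\delta\approx k^{-1/2}$.

In a layer of width $\delta$ around $\{|y|=|z|\}$, the large dimension amplifies these perturbations to order one. The profile in the layer solves

$$2\psi''-2S\psi'+\psi+F(\psi')=0, \tag{1.3}$$

where $F$ is an essentially arbitrary odd vector field. We choose a solution of (1.3) first, define $F$ accordingly, and return to finite $k$ by a degree argument.

### 1.3. Outline of the paper

Section 2 contains the averaging lemma. Sections 3 and 4 construct the stationary singular solutions. The three theorems are proved in Section 5.

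## 2. Preliminary results

### 2.1. Notation

A weak solution of (1.1) is a distributional solution in $C([-1,1];L^2(B_1))\cap L^p(-1,1;W^{1,p}(B_1))$. We write $\|\cdot\|_2$ for the norm of $L^2(B_1)$, and set $X:=W^{1,p}_0(B_1;\mathbb R^m)\cap L^2$.

An *admissible measure* is a compactly supported probability measure $\nu$ on the positive definite symmetric matrices. A continuous map $V\in W^{1,p}_{\rm loc}(\mathbb R^N;\mathbb R^m)$ is *$\nu$-harmonic* if $\operatorname{div}\mathcal A_\nu(DV)=0$ in distributions.

### 2.2. Averaging in time

Fix such a pair $\nu,V$, and let $\mathcal G$ be the convex hull of $\operatorname{spt}\nu$. For $G\in\mathcal G$ define $\ell_G\in X'$ by

$$\ell_G(\varphi):=\int_{B_1}\mathcal A_G(DV):D\varphi\,dx .$$

The map $G\mapsto\ell_G$ is continuous, and $\int\ell_G\,d\nu=0$. Fix also a smooth nondecreasing function $\eta:[-1,1]\to[0,1]$, and let $f$ be either $0$ or $\eta'V$.

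**Lemma 2.1.** *For every measurable $G:[-1,1]\to\mathcal G$, system (1.1) has a weak solution $u=\eta V+U$ with $U(-1)=0$ and*

$$|u(x,t)|\le C\eta(t),\qquad \|U\|_{L^\infty(L^2)}+\|U\|_{L^p(X)}+\|\partial_tU\|_{L^{p'}(X')}\le C, \tag{2.1}$$

*where $C$ is independent of $G$. Moreover,*

$$\frac12\frac d{dt}\|U\|_2^2+\mathcal D=\int_{B_1}(f-\eta'V)\cdot U\,dx-\eta^{p-1}\ell_{G(t)}(U), \tag{2.2}$$

*where $\mathcal D:=\int_{B_1}\big(\mathcal A_G(Du)-\mathcal A_G(\eta DV)\big):DU\,dx\ge0$.*

*Proof.* The operator $U\mapsto-\operatorname{div}\mathcal A_{G(t)}(\eta DV+DU)$ from $X$ to $X'$ is measurable in $t$, continuous and monotone. It has growth of order $p-1$ and is coercive with respect to $\|DU\|_{L^p}$. The standard existence theorem for such operators ([10, Chapter 2, §1], [16, §III.4]) gives $U$.

Testing with $U$ yields (2.2). The integral bounds follow from Young's and Gronwall's inequalities and from the equation.

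Finally, let $M=\sup_{B_1}|V|$ and test the $i$-th equation with $\pm(\pm u^i-M\eta)_+$. The diffusion term is nonnegative and $|f^i|\le M\eta'$. Hence $|u^i|\le M\eta$. ∎

**Lemma 2.2 (Averaging lemma).** *Fix $G_*\in\mathcal G$, an interval $I=[t_0,t_1]\subset[-1,1]$, and $\varepsilon>0$. There is a smooth $G_I:I\to\mathcal G$, equal to $G_*$ near the endpoints, with the following property. Whenever $G=G_I$ on $I$, the solution of Lemma 2.1 satisfies*

$$\Big|\int_{t_0}^t\eta^{p-1}\ell_{G(s)}(U)\,ds\Big|\le\varepsilon\qquad\text{for all }t\in I .$$

*Proof.* Let $\varepsilon'>0$. Approximate $\nu$ by a finitely supported measure. Take a smooth $1$-periodic loop $\Gamma$ in $\mathcal G$, equal to $G_*$ near $0$, that rests at each atom for approximately the corresponding fraction of time. In this way we obtain $\|\int_0^1\ell_{\Gamma(s)}ds\|_{X'}\le\varepsilon'$.

Since $X$ is dense in $X'$, there is a continuous $1$-periodic $\varphi:\mathbb R\to X$ with zero mean and $\sup_s\|\ell_{\Gamma(s)}-\varphi(s)\|_{X'}\le3\varepsilon'$. Put $s_n(t)=n(t-t_0)/|I|$ and $G_I=\Gamma\circ s_n$. Then

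$$K_n(t):=\int_{t_0}^t\eta^{p-1}\,\varphi\circ s_n\,ds\longrightarrow0\quad\text{in }C(I;X).$$

Integrating by parts in time and using (2.1), we bound the integral in the statement by

$$C\varepsilon'+\Big|(K_n(t),U(t))_{L^2}-\int_{t_0}^t\langle\partial_tU,K_n\rangle\,ds\Big|\le C\varepsilon'+C\sup_I\|K_n\|_X .$$

Choose $\varepsilon'$ small and then $n$ large. ∎

## 3. A stationary solution with unbounded gradient

Identify $\mathbb R^8$ with $\mathbb H^2$, and let $H(y,z)=(|y|^2-|z|^2,\,2y\bar z)$ be the Hopf map $S^7\to S^4$.

**Proposition 3.1.** *For $p\ge64$ there are an admissible $\nu$ and $\mu\in(1-\frac3{p-1},1)$ such that $V(x)=|x|^\mu H(x/|x|)$ is $\nu$-harmonic.*

*Proof. Step 1: the metrics.* For $x\in S^7$, let $P_x$ be the orthogonal projection onto $(x\mathbb H)^\perp$. The tangential differential of $H$ satisfies $dH^TdH=4P_x$. The components of $H$ are spherical harmonics of degree two, so $\Delta_{S^7}H=-16H$. On $S^7$ we therefore have

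$$DV=\mu H\otimes x+dH,\qquad DV^TDV=\mu^2x\otimes x+4P_x .$$

Let $P$ be the projection onto the real vectors $\mathbb R^2\subset\mathbb H^2$. For $\varepsilon\in(0,1)$ set $G_0=\varepsilon I+4(1-\varepsilon)P$. Let $\nu$ be the law of $RG_0R^T$, where $R$ is Haar distributed in $Sp(2)$.

We have $\sum_{\iota\in\{1,i,j,k\}}|P(x\iota)|^2=1$, so every $G\in\operatorname{spt}\nu$ has trace $4$ on every quaternionic line. As $(x\mathbb H)^\perp$ is such a line,

$$|DV|_G^2=16+\mu^2\,Gx\cdot x\qquad\text{on }S^7 .$$

*Step 2: the averaged equation.* For $\omega$ uniformly distributed on $S^7$, put $\gamma=G_0\omega\cdot\omega$ and $\varpi=(16+\mu^2\gamma)^{(p-2)/2}$. The matrix

$$\mathbf a(x):=\int(16+\mu^2Gx\cdot x)^{\frac{p-2}2}\,G\,d\nu$$

commutes with the stabilizer of $x$. This group fixes $x\mathbb H$ pointwise and acts transitively on the unit sphere of $(x\mathbb H)^\perp$. Taking traces, we get $\mathbf aP_x=\mathbb E[\varpi]P_x$.

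For imaginary $\iota$ we have $\mathbf ax\cdot x\iota=\mathbb E[\varpi\,G_0\omega\cdot\omega\iota]=0$, because the integrand is odd under $\omega\mapsto\bar\omega$. Hence $\mathbf ax=\mathbb E[\varpi\gamma]\,x$. With $\bar\gamma:=\mathbb E[\varpi\gamma]/\mathbb E[\varpi]$, it follows that

$$\mathcal A_\nu(DV)(rx)=\mathbb E[\varpi]\;r^{(\mu-1)(p-1)}\big(\mu\bar\gamma\,H\otimes x+dH\big).$$

This field is divergence free outside the origin if and only if

$$\mu\,\big(7-(1-\mu)(p-1)\big)\,\bar\gamma=16. \tag{3.1}$$

*Step 3: solving (3.1).* Take first $\mu=1$ and $\varepsilon=0$. Since $|P\omega|^2$ has the Beta$(1,3)$ distribution, $s=4-\gamma$ has density proportional to $s^2$ on $(0,4)$. Extending the range to $(0,20)$ strictly increases the weighted mean of $s$. Thus

$$4-\bar\gamma<\frac{\int_0^{20}s^3(20-s)^{(p-2)/2}ds}{\int_0^{20}s^2(20-s)^{(p-2)/2}ds}=\frac{120}{p+6}\le\frac{12}7 .$$

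So, for small $\varepsilon>0$, the left side of (3.1) exceeds $16$ at $\mu=1$. At $\mu=1-3/(p-1)$ it equals $4\mu\bar\gamma<16$. There is a root in between.

Finally, $(1-\mu)p<8$ gives $V\in W^{1,p}_{\rm loc}$. The flux is $O(|x|^{-3})$ near the origin, so the equation holds across it. ∎

## 4. Stationary solutions with two components

Throughout this section, $p>1$ is not an even integer.

**Proposition 4.1.** *For all large $k$ there are an admissible $\nu$ and a $\nu$-harmonic map $V:\mathbb R^{2k+2}\to\mathbb R^2$ that is Lipschitz, positively one-homogeneous, and not linear.*

### 4.1. Reduction to an ordinary differential equation

Write $x=(y,z,\zeta)\in\mathbb R^k\times\mathbb R^k\times\mathbb R^2$, with $k\ge2$. Let $\omega,\omega'$ be independent and uniformly distributed on $S^{k-1}$. For positive definite $G$ and $a,b\in\mathbb R^2$, set

$$\Phi_G(a,b):=\frac1p\,\mathbb E\,\big|(a\otimes\omega,\ b\otimes\omega',\ I_2)\big|_G^p .$$

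Let $\mathcal C_k$ consist of the finite sums $c_0+\sum_{l\ge1}c_l\Phi_{G_l}$, with $c_0\in\mathbb R$ and $c_l>0$. These functions are smooth, even in $a$, and even in $b$.

**Lemma 4.2.** *Let $\Phi\in\mathcal C_k$. Let $v\in C^1((0,\infty)^2;\mathbb R^2)$ have bounded gradient and solve, in distributions,*

$$\partial_r\Phi_a+\partial_s\Phi_b+(k-1)\Big(\frac{\Phi_a}r+\frac{\Phi_b}s\Big)=0, \tag{4.1}$$

*where $\Phi_a,\Phi_b$ are evaluated at $(v_r,v_s)$. Then $V=v(|y|,|z|)+\zeta$ is $\nu$-harmonic for some admissible $\nu$.*

*Proof.* Normalize so that $\sum_{l\ge1}c_l=1$. Let $\nu$ be the mixture, with weights $c_l$, of the laws of $RG_lR^T$, where $R$ is Haar distributed in $O(k)\times O(k)\times\{I_2\}$. Then $\mathcal A_\nu(\xi R)=\mathcal A_\nu(\xi)R$ for every such $R$.

Applying this to the stabilizer of $(y,z)$, we see that the first two blocks of $\mathcal A_\nu(DV)$ have the form $A\otimes y/|y|$ and $A'\otimes z/|z|$. Since $\mathcal A_G$ is the gradient of $|\xi|_G^p/p$, we have $A=\Phi_a$ and $A'=\Phi_b$. The last block is independent of $\zeta$.

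Thus (4.1) is the required equation outside $\{y=0\}\cup\{z=0\}$. This set has codimension at least two, so it is removable for bounded divergence free fields. ∎

For $r\le s$ we take $v=s\,h(\sigma)$, with $\sigma=r/s$. Then $a=v_r=h'$ and $b=v_s=h-\sigma a$, so that $b'=-\sigma a'$. Equation (4.1) becomes

$$\mathcal M\,a'=-(k-1)\Big(\frac{\Phi_a}\sigma+\Phi_b\Big),\qquad \mathcal M:=D_a^2\big[\Phi(a,h-\sigma a)\big]. \tag{4.2}$$

In the sector $s\le r$, the same equation holds with $\Phi(b,a)$ in place of $\Phi(a,b)$.

### 4.2. Approximation of integrands

Set

$$\Phi_0(a,b):=\tfrac12(|a|^2+|b|^2),\qquad T\Phi(w):=(\Phi_a+\Phi_b)(w,-w).$$

If $\Phi$ is even in each variable, then $T\Phi$ is odd, and interchanging the arguments of $\Phi$ changes the sign of $T\Phi$.

**Lemma 4.3.** *Let $\mathcal B\subset\mathbb R^4$ be a closed ball centered at the origin.*

*(i) For every $k$, the function $\Phi_0$ belongs to the $C^2(\mathcal B)$-closure of $\mathcal C_k$.*

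*(ii) Let $F\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb R^2)$ be odd. For large $k$ there are $P_k\in\mathcal C_k$ such that $\|P_k\|_{C^2(\mathcal B)}\le k^{1/4}$ and $TP_k\to F$ in $C^1(\{w:(w,-w)\in\mathcal B\})$.*

*Proof.* For $G^\varepsilon=\varepsilon I_{2k}\oplus\frac12I_2$ we have $\Phi_{G^\varepsilon}=\frac1p(1+2\varepsilon\Phi_0)^{p/2}$. Hence $\varepsilon^{-1}(\Phi_{G^\varepsilon}-\frac1p)\to\Phi_0$, which proves (i). We prove (ii) in three steps.

*Step 1: translates.* Let $\phi(\alpha)=\frac1p(1+|\alpha|^2)^{p/2}$ for $\alpha=(\alpha_1,\alpha_2)\in\mathbb R^2\times\mathbb R^2$. Given $\tau\in\mathbb R^2$, take

$$G=G^\varepsilon+\vartheta_1\otimes\vartheta_1+\vartheta_2\otimes\vartheta_2,\qquad \vartheta_1=(\tau_1\sqrt k\,e_1,0,\alpha_1),\quad\vartheta_2=(0,\tau_2\sqrt k\,e_1,\alpha_2).$$

Letting $\varepsilon\to0$, we find that the closure of $\mathcal C_k$ contains

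$$\Phi^k_{\tau,\alpha}(a,b):=\mathbb E\,\phi(\alpha_1+\tau_1\gamma_1a,\ \alpha_2+\tau_2\gamma_2b),\qquad (\gamma_1,\gamma_2)=\sqrt k\,(\omega_1,\omega_1').$$

As $k\to\infty$, the pair $(\gamma_1,\gamma_2)$ converges in law to a standard Gaussian vector, and each of its moments stays bounded. Therefore $\Phi^k_{\tau,\alpha}$ converges in $C^2(\mathcal B)$ to its Gaussian counterpart $\Phi^\infty_{\tau,\alpha}$.

*Step 2: density.* Let $\mathcal X$ be the closed linear span of the functions $\Phi^\infty_{\tau,\alpha}$ in $C^2(\mathcal B)$. Differentiating in $\tau$ at $\tau=0$ shows that $\mathcal X$ contains

$$(a\cdot\nabla_{\alpha_1})^{2i}(b\cdot\nabla_{\alpha_2})^{2j}\phi(\alpha)\qquad\text{for all }\alpha,i,j .$$

We claim that, as $\alpha$ varies, these span all polynomials of bidegree $(2i,2j)$. Otherwise $D(\partial)\phi=0$ for some nonzero homogeneous polynomial $D$, and then $\operatorname{spt}\hat\phi\subset\{D=0\}$. This support is rotation invariant, and $D$ does not vanish identically on any sphere about the origin. So $\operatorname{spt}\hat\phi\subset\{0\}$ and $\phi$ is a polynomial. This is false, because $p$ is not even.

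Thus $\mathcal X$ contains all polynomials that are even in $a$ and in $b$. For even polynomials $A,B$ on $\mathbb R^2$,

$$T\big[A(a)B(b)+A(a)B(a)\big]=2B\,\nabla A .$$

Taking $A$ quadratic, we see that $T\mathcal X$ contains $M(w)w$ for every symmetric matrix $M$ with even polynomial entries. Now $F=M(w)w$ for the smooth, even, symmetric matrix

$$M=\frac{F\otimes w+w\otimes F}{|w|^2}-\frac{(F\cdot w)\,w\otimes w}{|w|^4}.$$

By polynomial approximation, $F$ is a $C^1$ limit of finite linear combinations of the fields $T\Phi^\infty_{\tau,\alpha}$.

*Step 3: positivity.* Interchanging the indices $1$ and $2$ in $(\tau,\alpha)$ changes the sign of $T\Phi^\infty_{\tau,\alpha}$. So the coefficients of these combinations can be taken positive.

By Step 1, for each $n$ there is $L_n$ such that, for all large $k$, some $P\in\mathcal C_k$ satisfies $\|P\|_{C^2(\mathcal B)}\le L_n$ and $\|TP-F\|_{C^1}\le1/n$. It remains to let $n=n(k)\to\infty$ slowly enough. ∎

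### 4.3. The limit profile

The function $W(S)=\int_0^\infty t^{-1/2}e^{St-t^2/2}dt$ satisfies $W''-SW'=W/2$. Consequently $\chi:=\pi^{-1/2}(W'-SW)$ solves

$$2\chi''-2S\chi'+\chi=0,\qquad \chi(S)\sim|S|^{1/2}\quad\text{as }S\to-\infty. \tag{4.3}$$

On $(-\infty,0]$ we have $\chi>0$, $\chi'=-W/(2\sqrt\pi)<0$ and $\chi''<0$. Also $\chi'(-\infty)=0$.

Wronskians for (4.3) are multiples of $e^{S^2/2}$. Hence any solution whose derivative is bounded near $-\infty$ is a multiple of $\chi$.

**Lemma 4.4.** *There are odd fields $F_0,\dots,F_4\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb R^2)$ and a smooth $\psi_*:\mathbb R\to\mathbb R^2$ with the following properties. For $\theta\in\mathbb R^4$, write $F^\theta=F_0+\sum_i\theta_iF_i$.*

*(i) We have $\psi_*(S)=-\chi(S)e_1$ for $S\le-1$ and $\psi_*(S)=\chi(-S)e_2$ for $S\ge1$. For every $\theta$, the function $\psi_*$ solves (1.3) with $F=F^\theta$ outside $(-1,0)$.*

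*(ii) Let $\psi^\theta$ be the solution of (1.3) with $F=F^\theta$ that equals $\psi_*$ on $(-\infty,-1]$. Then*

$$\mathbf m(\theta):=\big(\psi^\theta-\psi_*,\ (\psi^\theta-\psi_*)'\big)(0)\in\mathbb R^4$$

*vanishes at $\theta=0$, and $D\mathbf m(0)$ is invertible.*

*Proof.* Choose a smooth function $\vartheta$ such that $\vartheta=0$ on $(-\infty,-1]$, $\vartheta'>0$ on $(-1,1)$, and $\vartheta(-S)=\frac\pi2-\vartheta(S)$. Choose a smooth, even, positive function $\varrho$ such that $\varrho=-\chi'$ on $(-\infty,-1]$ and $\int_{-1}^1\varrho\cos\vartheta=\chi(-1)$. Set

$$w_*=\varrho\,(\cos\vartheta,\sin\vartheta),\qquad\psi_*(S)=-\chi(-1)e_1+\int_{-1}^Sw_* .$$

By symmetry, $\psi_*$ has the stated form for $|S|\ge1$.

The curve $w_*$ is regular and injective, lies in the closed first quadrant, and tends to $0$ at both ends. Together with $-w_*$, it therefore forms a closed embedded submanifold of $\mathbb R^2\setminus\{0\}$. By extension and antisymmetrization, every function in $C^\infty_c(\mathbb R;\mathbb R^2)$ equals $F\circ w_*$ for some odd $F\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb R^2)$. We choose $F_0$ so that

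$$F_0(w_*)=-(2\psi_*''-2S\psi_*'+\psi_*).$$

Let $\mathcal L\varphi=2\varphi''-2S\varphi'+\varphi+DF_0(w_*)\varphi'$. Multiply a basis of $\ker\mathcal L$ by a cutoff that vanishes for $S\le-\frac23$ and equals $1$ for $S\ge-\frac13$. Call the products $\varphi_1,\dots,\varphi_4$, and choose $F_i$ so that $F_i(w_*)=-\mathcal L\varphi_i$.

The functions $\mathcal L\varphi_i$ are supported in $(-1,0)$, which gives (i). Moreover $\psi^0=\psi_*$ and $\partial_{\theta_i}\psi^\theta|_{\theta=0}=\varphi_i$, which gives (ii). ∎

### 4.4. Estimates outside the layer

From now on,

$$\delta:=(k-1)^{-1/2},\qquad d:=1-\sigma^2,\qquad\lambda:=d/\sigma .$$

Let $P\in C_c^\infty(\mathbb R^4)$ be even in $a$ and in $b$, with $|D^2P|\le L$ and $|TP(w)|\le K|w|$. For $\Phi=\Phi_0+\delta P$, equation (4.2) reads

$$\delta^2\mathcal M\,a'=-(Y+\delta\Pi),\qquad Y:=\frac a\sigma+b=\lambda a+h,\qquad\Pi:=\frac{P_a}\sigma+P_b . \tag{4.4}$$

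**Lemma 4.5.** *Let $S_0=100+24K$. Assume that $\delta<1/S_0$ and $L\delta\log(1/\delta)\le1/200$. For each unit vector $e\in\mathbb R^2$, equation (4.4) has a solution $h\in C^1([0,1])\cap C^\infty((0,1])$ with $h(0)=\sqrt{\delta/2}\,e$, depending continuously on $P$. Wherever $d\ge S_0\delta$, it satisfies*

$$|a|^2+|b|^2\le\frac{100\,\delta}d,\qquad\Big|\frac h{\sqrt{\delta d/2}}-e\Big|\le90L\delta\log\frac1\delta+\frac{S_0\delta}d . \tag{4.5}$$

*Proof. Step 1: existence.* The eigenvalues of $\mathcal M$ lie in $[\frac12,3]$. Thus the relation

$$J:=\Phi_a-\sigma\Phi_b=\nabla_a\big[\Phi(a,h-\sigma a)\big]$$

determines $a$ as a smooth function of $(\sigma,h,J)$, globally Lipschitz in $(h,J)$. Equation (4.2) is equivalent to $(\sigma^{k-1}J)'=-(2k-1)\sigma^{k-1}\Phi_b$.

Picard iteration for the system

$$h(\sigma)=h(0)+\int_0^\sigma a\,d\tau,\qquad J(\sigma)=-(2k-1)\int_0^\sigma(\tau/\sigma)^{k-1}\Phi_b\,d\tau$$

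gives existence on $[0,1]$ and continuous dependence.

Since $P_a(0,b)=0$, we have $|P_a|\le L|a|$. Hence $|a|\le2|\Phi_a|=2|J+\sigma\Phi_b|=O(\sigma)$, and $Y$ is bounded near $\sigma=0$.

*Step 2: smallness of $Y$.* Assume $d\ge S_0\delta$, and let $Z=|Y|+|h|$. Then $\lambda|a|\le Z$, and $|a+b|=|h+(1-\sigma)a|\le2Z$. It follows that

$$|\Pi|\le\Big(\frac1\sigma-1\Big)|P_a|+2L|a+b|+|TP(a)|\le\Big(5L+\frac Kd\Big)Z .$$

Also $Y'=\lambda a'-a/\sigma^2$ and $|a|/\sigma^2\le\lambda Z/d^2$. By (4.4), wherever $Y\neq0$,

$$|Y|'\le-\frac\lambda{3\delta^2}\big(|Y|-\epsilon Z\big),\qquad\epsilon(\sigma):=30L\delta+\frac{(6K+3)\delta}d\le\frac12 .$$

As long as $h\ne0$, the ratio $\varrho=|Y|/|h|$ therefore satisfies

$$\varrho'\le-\frac\lambda{6\delta^2}(\varrho-2\epsilon)+\frac{\varrho(1+\varrho)}\lambda .$$

There are arbitrarily small $\sigma$ with $\varrho<3\epsilon$. Otherwise $\varrho'\le-c/\sigma$ near $0$, which contradicts the boundedness of $\varrho$.

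At a point where $\varrho=3\epsilon$ we have $\varrho'<0\le\epsilon'$, because $\lambda^2\ge S_0^2\delta^2>45\delta^2$. So the inequality $\varrho\le3\epsilon$ persists. It gives $|h'|\le5|h|/(2\lambda)$, which prevents $h$ from vanishing. Hence $|Y|\le3\epsilon|h|$ throughout $\{d\ge S_0\delta\}$.

*Step 3: conclusion.* The function $g=h/\sqrt d$ satisfies $g'=Y/(\lambda\sqrt d)$, and so $|g'|\le3\epsilon|g|/\lambda$. Moreover,

$$\mathcal I:=\int_0^\sigma\frac{3\epsilon}\lambda\le45L\delta\log\frac1\delta+\frac{S_0\delta}{2d}<1 .$$

Gronwall's inequality gives $|g-g(0)|\le2\mathcal I\,|g(0)|$. This is the second estimate in (4.5).

In particular $|h|\le3\sqrt{\delta d/2}$. The first estimate follows from $|a|\le5|h|/(2d)$ and $|b|\le7|h|/(2d)$. ∎

### 4.5. Proof of Proposition 4.1

*Step 1: choice of the integrands.* Fix a closed ball $\mathcal U\subset(-1,1)^4$, centered at $0$, in which $0$ is the only zero of $\mathbf m$. Choose $R>1$ such that all $F_i$ are supported in $B_R$, $|\psi_*'|<R$ on $\mathbb R$, and $|(\psi^\theta)'|<R$ on $(-\infty,0]$ for all $\theta\in\mathcal U$. Let $\Theta\in C_c^\infty(\mathbb R^4)$ be radial and equal to $1$ on $B_{2R}$.

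Apply Lemma 4.3 on a ball containing $\operatorname{spt}\Theta$. Part (i) gives $\Phi_{0,k}\in\mathcal C_k$ within $\delta^2$ of $\Phi_0$ in $C^2$. Part (ii) gives $P^\pm_{i,k}\in\mathcal C_k$ with $TP^\pm_{i,k}\to\pm F_i$. For $\theta\in\mathcal U$, define

$$\Phi_{k,\theta}:=\Phi_{0,k}+\delta\Big(P^+_{0,k}+\sum_{i=1}^4\big((1+\theta_i)P^+_{i,k}+P^-_{i,k}\big)\Big)\in\mathcal C_k,\qquad P:=\Theta\,\frac{\Phi_{k,\theta}-\Phi_0}\delta .$$

Since $T\Theta=0$, we have $TP\to F^\theta$ in $C^1(\mathbb R^2)$, uniformly in $\theta$. So Lemma 4.5 applies for large $k$, with $L=Ck^{1/4}$ and with $K$ independent of $k$ and $\theta$.

Let $h$ be the solution corresponding to $P(a,b)$ and $e=-e_1$. Let $\tilde h$ be the solution corresponding to $P(b,a)$ and $e=e_2$.

*Step 2: convergence in the layer.* Put $\sigma=1+\delta S$, $h(\sigma)=\delta\psi_k(S)$ and $\tilde h(\sigma)=\delta\tilde\psi_k(S)$. For $h$ we then have $a=\psi_k'$ and $b=-\psi_k'+\delta(\psi_k-S\psi_k')$. Equation (4.4) becomes

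$$\psi_k''=-\mathcal M^{-1}\big(\delta^{-1}\lambda\,\psi_k'+\psi_k+\Pi\big).$$

On bounded sets of $(S,\psi,\psi')$ we have, uniformly,

$$\mathcal M\to2I,\qquad\delta^{-1}\lambda\to-2S,\qquad\Pi-TP(\psi')=O(L\delta)\to0 .$$

Consider any sequence $k\to\infty$, with parameters $\theta_k\to\theta$. Since $d=\delta|S|(2-\delta|S|)\ge\delta|S|$, estimate (4.5) holds for $S\le-S_0$. In particular, the Cauchy data at $S=-S_0$ are bounded.

By continuous dependence, a subsequence of $\psi_k$ converges in $C^1_{\rm loc}((-\infty,0])$ to a solution $\psi$ of (1.3) with $F=F^\theta$. Passing to the limit in (4.5) gives

$$|\psi'(S)|\le10|S|^{-1/2},\qquad\big||S|^{-1/2}\psi(S)+e_1\big|\le S_0/|S|\qquad\text{for }S\le-S_0 .$$

Since $F^\theta$ vanishes near the origin, $\psi$ solves the linear equation (4.3) near $-\infty$. Therefore $\psi=-\chi e_1$ there, and $\psi=\psi^\theta$ by uniqueness.

The same argument applies to $\tilde\psi_k$, with the field $-F^\theta$. Its limit is $\psi_*(-S)$, by Lemma 4.4(i) and the oddness of $F^\theta$. We conclude that

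$$\psi_k\to\psi^\theta,\qquad\tilde\psi_k\to\psi_*(-\,\cdot\,)\qquad\text{in }C^1([-S_0,0]),\text{ uniformly for }\theta\in\mathcal U. \tag{4.6}$$

By (4.5) and (4.6), both solutions satisfy $|(a,b)|<2R$ on $[0,1]$ when $k$ is large. Hence the cutoff $\Theta$ is inactive along them.

*Step 3: matching.* Define $v=s\,h(r/s)$ for $r\le s$, and $v=r\,\tilde h(s/r)$ for $s<r$. This function is $C^1$ across the diagonal precisely when $h(1)=\tilde h(1)$ and $h'(1)=\tilde h(1)-\tilde h'(1)$. Equivalently, $\theta$ must be a zero of

$$\mathbf m_k(\theta):=\big(\psi_k-\tilde\psi_k,\ \psi_k'+\tilde\psi_k'-\delta\tilde\psi_k\big)(0).$$

The maps $\mathbf m_k$ are continuous and converge uniformly to $\mathbf m$, by (4.6). Since $\deg(\mathbf m,\mathcal U,0)=\pm1$, each $\mathbf m_k$ with $k$ large has a zero $\theta$.

For this parameter, $v$ solves (4.1) with $\Phi=\Phi_{k,\theta}$ in both sectors, and its flux is continuous across the diagonal. Lemma 4.2 gives a Lipschitz, one-homogeneous, $\nu$-harmonic map $V$. It is not linear, since $V(\cdot,\cdot,0)$ is even and nonzero. ∎

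## 5. Proofs of the main theorems

For Theorem 1.2, take $\nu,V$ from Proposition 3.1 and set $q=8/(1-\mu)$. Then $DV\notin L^q$ near the origin.

For Theorem 1.1, take $\nu,V$ from Proposition 4.1. In odd dimensions, add a variable on which $V$ does not depend and replace $G$ by $G\oplus1$. In this case the distance in $L^2(B_r)$ from $V$ to the affine maps is $c_0r^{1+N/2}$, with $c_0>0$. By Taylor's formula, for every $w\in C^{1,\beta}(B_\rho)$, every $\eta\ge0$ and $0<r\le\rho$,

$$c_0\,\eta\le C\,[Dw]_{C^\beta(B_\rho)}\,r^\beta+r^{-1-N/2}\|w-\eta V\|_{L^2(B_\rho)} . \tag{5.1}$$

**Proof of Theorem 1.3.** Take $\eta\equiv1$ and $f=0$. Apply Lemma 2.2 on $[-1,1]$ with $\varepsilon=1/n$. By (2.1), the resulting solutions $u_n$ satisfy the uniform bounds. By (2.2), they converge to $V$ in $C([-1,1];L^2)$.

The conclusion follows from (5.1) in the first case, and from lower semicontinuity of the $L^q$ norm of the gradient in the second. ∎

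**Proof of Theorems 1.1 and 1.2.** For $j\ge1$, let $t_j=2^{1-j}$, $I_j=[t_{j+1},t_j]$ and $\eta_j=2^{-j^2}$. Choose a smooth nondecreasing $\eta$ that vanishes for $t\le0$ and equals $\eta_j$ on the second half of $I_j$.

Let $\kappa_j\downarrow0$ be a positive sequence, to be specified. Set $G=G_*$ for $t\le0$. On $I_j$, let $G$ be given by Lemma 2.2 with $\varepsilon_j=2^{-j-1}\kappa_j^2$. Then $G$ satisfies (1.2) and is smooth for $t\ne0$. The solution $u=\eta V+U$ of Lemma 2.1 is bounded and vanishes for $t\le0$.

*Step 1: the error when $f=\eta'V$.* This source is Lipschitz in the setting of Theorem 1.1, and Hölder continuous in that of Theorem 1.2. Integrating (2.2) from $0$ gives

$$\sup_{I_j}\|U\|_2^2\le2\sum_{i\ge j}\varepsilon_i\le\kappa_j^2 . \tag{5.2}$$

*Step 2: the error when $p<2$ and $f=0$.* The function $\Psi(s)=(1+s)^{p-2}s^2$ is convex. Jensen's inequality along lines gives $\int\Psi(|w|/2)\le\int\Psi(|Dw|)$ for $w\in W_0^{1,p}(B_1)$.

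Now $DV$ is bounded and $|U|\le C\eta$. The standard monotonicity inequality for the $p$-Laplacian therefore yields, for $t>0$,

$$\mathcal D\ge c\int_{B_1}(\eta+|DU|)^{p-2}|DU|^2\ge c\,\eta^p\int_{B_1}\Psi\Big(\frac{|U|}{2\eta}\Big)\ge c'\eta^{p-2}\|U\|_2^2 .$$

Let $E(t)=2\int_{t_{j+1}}^t\eta^{p-1}\ell_G(U)\,ds$, so that $|E|\le2\varepsilon_j$ on $I_j$. On the second half of $I_j$ we have $\eta'=0$. There, by (2.2), the function $y=\|U\|_2^2+E$ satisfies $y'\le-2c'\eta_j^{p-2}(y-2\varepsilon_j)$. Hence

$$\|U(t_j)\|_2^2\le C\exp\big(-c'2^{(2-p)j^2-j}\big)+4\varepsilon_j . \tag{5.3}$$

*Step 3: conclusion for Theorem 1.1.* Take $\kappa_j=\eta_j^{\,j}$. Using (5.2) if $p>2$ and (5.3) if $p<2$, we obtain $\|U(t_j)\|_2\le C\eta_j^{\,j}$.

Suppose that $[Du(t)]_{C^\beta(B_\rho)}\le M$ for almost every $t\in(0,\rho)$. Then (5.1) gives

$$c_0\eta(t)\le CMr^\beta+r^{-1-N/2}\|U(t)\|_2$$

for almost every such $t$, and by continuity for all of them. Taking $t=t_j$ and $r=\eta_j^{2/\beta}$, we find

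$$c_0\eta_j\le CM\eta_j^2+C\eta_j^{\,j-(N+2)/\beta}.$$

This is false for large $j$.

*Step 4: conclusion for Theorem 1.2.* We have $\eta DV\notin L^q(B_{1/j}\times I_j)$. By weak compactness there is $\kappa_j>0$ such that $\sup_{I_j}\|w-\eta V\|_2\le\kappa_j$ implies $\|Dw\|_{L^q(B_{1/j}\times I_j)}\ge1$. We may take this sequence decreasing to zero.

By (5.2), the integral of $|Du|^q$ over each of the cylinders $B_{1/j}\times I_j$ is at least $1$. These cylinders have disjoint interiors, and every neighborhood of $(0,0)$ contains infinitely many of them. ∎

## References

1. E. Acerbi, G. Mingione, *Gradient estimates for a class of parabolic systems*, Duke Math. J. 136 (2007).
2. C. A. Antonini, *Schauder estimates for quasilinear parabolic equations with general Orlicz growth*, arXiv:2610.27426.
3. V. Bögelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, *Schauder estimates for parabolic $p$-Laplace systems*, arXiv:2507.15722.
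4. A. Brandt, *Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle*, Israel J. Math. 7 (1969).
5. E. DiBenedetto, A. Friedman, *Hölder estimates for nonlinear degenerate parabolic systems*, J. Reine Angew. Math. 357 (1985).
6. H. Dong, H. Zhang, *Schauder estimates for higher-order parabolic systems with time irregular coefficients*, Calc. Var. PDE 54 (2015).
7. T. Kuusi, G. Mingione, *New perturbation methods for nonlinear parabolic problems*, J. Math. Pures Appl. 98 (2012).
8. T. Kuusi, G. Mingione, *Borderline gradient continuity for nonlinear parabolic systems*, Math. Ann. 360 (2014).
9. H. B. Lawson, R. Osserman, *Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system*, Acta Math. 139 (1977).
10. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
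11. M. Misawa, *Local Hölder regularity of gradients for evolutional $p$-Laplacian systems*, Ann. Mat. Pura Appl. 181 (2002).
12. C. Mooney, *Minimizers of convex functionals with small degeneracy set*, Calc. Var. PDE 59 (2020).
13. C. Mooney, O. Savin, *Some singular minimizers in low dimensions in the calculus of variations*, Arch. Ration. Mech. Anal. 221 (2016).
14. J. Nečas, *Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity*, in Theory of Nonlinear Operators, Akademie-Verlag, 1977.
15. J. Oh, *Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time*, arXiv:2611.13529.
16. R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, AMS, 1997.
17. J. Stará, O. John, *Some (new) counterexamples of parabolic systems*, Comment. Math. Univ. Carolin. 36 (1995).
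18. V. Šverák, X. Yan, *Non-Lipschitz minimizers of smooth uniformly convex functionals*, Proc. Natl. Acad. Sci. USA 99 (2002).
19. K. Uhlenbeck, *Regularity for a class of non-linear elliptic systems*, Acta Math. 138 (1977).
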